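\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\IR{\mathbb R}
\def\IP{\mathbb P}
\def\ZF{\mathbf{ZF}}
\def\ZFC{\mathbf{ZFC}}
\def\AC{\mathbf{AC}}
\def\DC{\mathbf{DC}}
\def\BPI{\mathbf{BPI}}
\def\MF{\mathbf{MF}}
\def\AuE{\mathbf{AE}}
\def\cL{\mathcal L}
\def\res{{\restriction}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Minimal subflows and the Axiom of Choice]{Birkhoff's minimal set theorem for compact Hausdorff spaces does not imply the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study in $\ZF$ the statement, going back to Birkhoff, that every dynamical system on a compact Hausdorff space has a minimal subsystem. We show that it does not imply the Axiom of Choice. It holds, for arbitrary monoids of continuous mappings, in Solovay's model, and also in a model of $\ZF+\DC$ without free ultrafilters on $\omega$ which needs no large cardinal. Both models satisfy the Auslander-Ellis theorem as well. On the other hand, the conjunction of Birkhoff's statement and the Boolean Prime Ideal axiom is equivalent to the Axiom of Choice.
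\end{abstract}

\maketitle

\section{Introduction}
We work in $\ZF$, and we write $\AC$, $\DC$ and $\BPI$ for the Axiom of Choice, the axiom of Dependent Choices and the Boolean Prime Ideal axiom. A topological space is {\em compact} if each of its open covers has a finite subcover. A {\em flow} is a pair $(X,\Sigma)$, where $X$ is a nonempty compact {\em Hausdorff} space and $\Sigma$ is a set of continuous mappings $X\to X$ which contains the identity and is closed under composition. A {\em subflow} is a nonempty closed set $Y\subseteq X$ such that $\sigma[Y]\subseteq Y$ for every $\sigma\in\Sigma$. It is {\em minimal} if it includes no other subflow. The following basic result of topological dynamics originates with Birkhoff \cite{Bir}:

\smallskip
\noindent$\MF$ (``Minimal Flow''): {\em Every flow has a minimal subflow.}
\smallskip

\noindent Two points $x,y$ of a flow are {\em proximal} if the closure of $\{(\sigma x,\sigma y):\sigma\in\Sigma\}$ meets the diagonal of $X^2$. We also consider the following strengthening of $\MF$ (see \cite{Aus}, \cite{El60}):

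\smallskip
\noindent$\AuE$ (``Auslander-Ellis''): {\em Every point of a flow is proximal to a point of some minimal subflow.}
\smallskip

Both statements are usually proved with Zorn's lemma. It is known that no choice is needed for $\MF$ when the space is small (see \cite[Lemma~2.4.3]{GJS} for compact Polish spaces, and Remark~\ref{rem:base} below). Coquand \cite{Coq} gave a point-free substitute for $\MF$ on Boolean spaces, and Day \cite{Day} determined its strength in second order arithmetic for closed subsets of the Cantor space. Zorn's lemma can be replaced by $\BPI$ in the related Ellis-Numakura lemma on idempotents (see \cite{DNT}, \cite{Tac}). For arbitrary compact Hausdorff spaces, the natural question is whether $\MF$ implies $\AC$, as so many maximal principles do. We know of no answer in the literature.

We shall show that the answer is negative, even for $\AuE$. More precisely (see Theorems~\ref{theo:main} and~\ref{theo:AE}, and Corollary~\ref{coro:con}):
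\begin{enumerate}
\item if $\ZF$ is consistent, then so is $\ZF+\DC+\MF+\AuE+{}$``there is no free ultrafilter on $\omega$'';
\item $\MF$ and $\AuE$ hold in Solovay's model \cite{Sol}, where every set of reals is Lebesgue measurable and has the Baire property.
\end{enumerate}
No restriction is put on the size of the space or of the monoid. We also check that $\MF+\BPI$ is equivalent to $\AC$ (see Proposition~\ref{prop:BPI}), so that $\MF$ is not a theorem of $\ZF$. The corresponding equivalence is known for the Krein-Milman theorem (Bell and Fremlin \cite{BF}) and for {\L}o\'s's theorem (Howard \cite{How}).

It is easy to find a subflow which is minimal among the {\em definable} subflows. The point of our proof is that, in the two models, such a subflow is really minimal. Otherwise, suitable neighbourhoods of generic copies of a proper subflow form an independent family of the size of the continuum, and compactness turns this family into a free ultrafilter on $\omega$. The facts about forcing that we use are classical and come from Solovay \cite{Sol} and Feferman \cite{Fef}; mutual genericity in Solovay's model is used systematically by Larson and Zapletal \cite{LZ}. The notion of independence is the one in Rosenthal's $\ell^1$ theorem \cite{Ros}.

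The plan is as follows. Section~\ref{sec:prelim} contains some facts about compact spaces in $\ZF$, and Section~\ref{sec:models} describes the two models. We prove that they satisfy $\MF$ in Section~\ref{sec:MF}, and $\AuE$ in Section~\ref{sec:AE}. In Section~\ref{sec:BPI} we derive $\AC$ from $\MF+\BPI$.

\section{Preliminaries on compact spaces}\label{sec:prelim}
\subsection{Compactness in $\ZF$}
The following facts need no choice. A space is compact if and only if every family of closed sets with the finite intersection property has a common point, if and only if every proper filter has a cluster point. Closed subspaces and continuous images of compact spaces are compact. Compact subsets of a Hausdorff space are closed. A compact Hausdorff space is normal (in the usual proof, use the cover by {\em all} suitable open sets), so two disjoint closed sets have open neighbourhoods with disjoint closures.

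\begin{lemma}\label{lem:greedy}
Let $X$ be a nonempty compact space and let $(Y_\xi)_{\xi<\theta}$ be a family of closed subsets of $X$ indexed by an ordinal. From these data one can define a nonempty set $M$, which is the intersection of $X$ and some of the $Y_\xi$, such that every $Y_\xi$ which meets $M$ includes $M$.
\end{lemma}
\begin{proof}
Let $M_0=X$. Let $M_{\xi+1}=M_\xi\cap Y_\xi$ if this set is nonempty, and $M_{\xi+1}=M_\xi$ otherwise. At limit stages take the intersection, which is nonempty by compactness. Let $M=M_\theta$. If $Y_\xi$ meets $M$, then it meets $M_\xi$, so $M\subseteq M_{\xi+1}\subseteq Y_\xi$.
\end{proof}

\begin{remark}\label{rem:base}
If a flow $(X,\Sigma)$ has a well-ordered base $(O_\xi)_{\xi<\theta}$, then Lemma~\ref{lem:greedy}, applied to the sets $Y_\xi=\{x\in X:\forall\sigma\in\Sigma\ \ \sigma x\notin O_\xi\}$, gives a minimal subflow.
\end{remark}

\subsection{Admissible families}
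Say that a set $\cL$ of closed subsets of a space $X$ is {\em admissible} if $X\in\cL$ and if, for every nonempty $\mathcal C\subseteq\cL$, both $\bigcap\mathcal C$ and the closure of $\bigcup\mathcal C$ belong to $\cL$. For $x\in X$, we then denote by $\langle x\rangle$ the smallest element of $\cL$ containing $x$. An {\em atom} of $\cL$ is a minimal element of $\cL\setminus\{\varnothing\}$.

\begin{example}\label{ex:flow}
The subflows of a flow, together with $\varnothing$, form an admissible family, because the closure of an invariant set is invariant. Its atoms are the minimal subflows.
\end{example}

\begin{example}\label{ex:points}
The family of all closed subsets of a Hausdorff space is admissible. Its atoms are the singletons.
\end{example}

\begin{remark}
The usual proof of $\MF$ does not involve unions. It uses the following principle: in a compact Hausdorff space, a nonempty family of nonempty closed sets which is stable under intersections of nonempty chains has a minimal element. This principle implies $\AC$. Indeed, given pairwise disjoint nonempty sets $A_i$, let $X$ be the one-point compactification of the discrete space $A=\bigcup_iA_i$. Consider the closed sets $X\setminus C$, where $C\subseteq A$ has at most one point in each $A_i$. A minimal one yields a choice function. So the usual proof is not available in any model of $\neg\AC$.
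\end{remark}

\subsection{Independent families}
A family $(A^0_u,A^1_u)_{u\in J}$ of pairs of disjoint sets is {\em independent} if $\bigcap_{u\in I}A_u^{\varepsilon(u)}\neq\varnothing$ for every nonempty finite $I\subseteq J$ and every $\varepsilon:I\to\{0,1\}$. We denote by $\chi_u$ the characteristic function of a set $u\subseteq\omega$. The next lemma is a form of the known fact that the compactness of $2^{\IR}$ yields a free ultrafilter on $\omega$ (see \cite{Ker}).

\begin{lemma}\label{lem:indep}
If some compact space has an independent family $(A^0_u,A^1_u)_{u\subseteq\omega}$ of pairs of disjoint closed sets, then there is a free ultrafilter on $\omega$.
\end{lemma}
\begin{proof}
For a nonempty finite set $I\subseteq\mathcal P(\omega)$ and $m\in\omega$, let
\[C(I,m)=\bigcup_{n\ge m}\ \bigcap_{u\in I}A_u^{\chi_u(n)}.\]
This union has only finitely many distinct terms, so it is closed. It is nonempty, and it decreases when $I$ and $m$ increase. Hence some point $x$ belongs to all the sets $C(I,m)$. Let $\mathcal U=\{u\subseteq\omega:x\in A^1_u\}$. Since $A^0_u\cap A^1_u=\varnothing$, for every finite $I$ there are arbitrarily large $n$ such that $\mathcal U$ agrees on $I$ with the principal ultrafilter at $n$. It follows that $\mathcal U$ is an ultrafilter containing no finite set.
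\end{proof}

\section{Two models of $\ZF+\DC+\neg\AC$}\label{sec:models}
\subsection{The model $W$}
Our ground model is $L$. Let $\kappa$ be either $\omega_1^L$ (the {\em Cohen case}) or an inaccessible cardinal of $L$ (the {\em Solovay case}). Let $\IP$ be the set of finite partial functions $p$ from $\kappa\times\omega$ to $\kappa$ such that $p(\xi,n)<\xi$ whenever $p(\xi,n)$ is defined, ordered by reverse inclusion. In the Cohen case, $\IP$ just adds $\omega_1$ Cohen reals. Let $G$ be $\IP$-generic over $L$, and let
\[W=L(\IR)^{L[G]}.\]
We treat the two cases together. For $\alpha<\kappa$, we write $\IP\res\alpha$ and $G\res\alpha$ for the restrictions to the coordinates $\xi<\alpha$.

The following facts are standard (see \cite{Sol}, \cite[Chapter~26]{Jech}). The poset $\IP$ is weakly homogeneous, it has the $\kappa$-chain condition in every model of $\ZFC$ in which $\kappa$ is regular, and $\kappa=\omega_1^{L[G]}$. The model $W$ satisfies $\ZF+\DC$, and each of its elements is definable in $W$ from ordinals and one real. In the Solovay case, every set of reals in $W$ is Lebesgue measurable and has the Baire property.

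\subsection{Parameters and definable sets}
An {\em alphabet} is a nonempty set $S\in L$ whose cardinality in $L$ is less than $\kappa$. A {\em parameter} is a sequence $a\in S^\omega\cap L[G]$, for some alphabet $S$. Finite tuples of parameters are regarded as parameters, by identifying $S^\omega\times T^\omega$ with $(S\times T)^\omega$. Since ordinals below $\kappa$ are coded by reals, each parameter lies in $L[c]$ for some real $c$, and thus in $W$.

\begin{lemma*}[Factor Lemma]
For every parameter $a$, there is a filter $H$, $\IP$-generic over $L[a]$, such that $L[G]=L[a][H]$.
\end{lemma*}

In the Solovay case this is \cite[Corollary~26.11]{Jech}. The Cohen case is also well known. There $a\in L[G\res\alpha]$ for some infinite $\alpha<\kappa$, and $L[G\res\alpha]$ is an extension of $L[a]$ by a quotient of $\IP\res\alpha$, which is a countable poset. The product of this quotient with the coordinate $\alpha$ of $\IP$ is countable and atomless, so it is equivalent to $\IP\res(\alpha+1)$.

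Say that a set is {\em $a$-definable} if it is definable in $W$ from the parameter $a$ and ordinals. For a topological space, this refers to the set together with its topology. Elements of $L[a]$ are $a$-definable, and so is every set defined in $W$ from $a$-definable sets. The $a$-definable sets have a well-ordering which is definable from $a$. In particular, the $a$-definable elements of an $a$-definable set have an $a$-definable enumeration by an ordinal. Finally, let $y\in S^\omega$ and let $x$ be $(a,y)$-definable. By letting $y$ vary in the definition of $x$, we get an $a$-definable partial function $h$ on $S^\omega$ such that $h(y)=x$.

\subsection{Generic sequences}
Given an alphabet $S$ and a parameter $a$, say that $y\in S^\omega$ is {\em generic over $a$} if every dense subset of the poset $S^{<\omega}$ which belongs to $L[a]$ contains an initial segment of $y$. The following classical properties are all that we need from forcing.

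\begin{lemma}\label{lem:gen}
Let $a$ be a parameter, let $S,T$ be alphabets and let $p\in S^{<\omega}$. The following hold in $W$.
\begin{enumerate}
\item\label{it:exist} Some $y\in S^\omega$ extending $p$ is generic over $a$.
\item\label{it:prod} A pair $(y,z)\in S^\omega\times T^\omega$ is generic over $a$ if and only if $y$ is generic over $a$ and $z$ is generic over $(a,y)$. The same holds with $y$ and $z$ exchanged.
\item\label{it:capture} Every set is $(a,y)$-definable for some sequence $y$, in some alphabet, which is generic over $a$.
\item\label{it:force} If an $a$-definable set $Z\subseteq S^\omega$ contains a sequence $y$ generic over $a$, then $y$ has an initial segment $q$ such that $Z$ contains every extension of $q$ in $S^\omega$ which is generic over $a$.
\item\label{it:perfect} There is a family $(y_u)_{u\subseteq\omega}$ of extensions of $p$ in $S^\omega$ such that $(y_{u_1},\dots,y_{u_k})$ is generic over $a$ whenever $u_1,\dots,u_k$ are pairwise distinct.
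\item\label{it:nouf} There is no free ultrafilter on $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be given by the Factor Lemma for $a$.

\eqref{it:exist} Take $\xi<\kappa$ and a surjection $\xi\to S$ in $L$. Apply it termwise to the generic element of $\xi^\omega$ added by $H$, and put $p$ in front of the result.

\eqref{it:prod} This is the product lemma, since pairs of strings of equal length are dense in $S^{<\omega}\times T^{<\omega}$.

\eqref{it:capture} The given set is definable from ordinals and a real $c$. By the chain condition, $c\in L[a][H\res(\alpha+1)]$ for some infinite $\alpha<\kappa$. In $L[a]$, the poset $\IP\res(\alpha+1)$ is atomless, has cardinality $|\alpha|$ and makes $\alpha$ countable, so it is equivalent to $\alpha^{<\omega}$ (see \cite[Lemma~26.7]{Jech}). Thus $c\in L[a,y]$ for some $y\in\alpha^\omega$ generic over $a$.

\eqref{it:force} Let $\varphi(\cdot,a,\bar\alpha)$ define $Z$ in $W$, where $\bar\alpha$ is a tuple of ordinals. Let $z\in S^\omega$. By the Factor Lemma for $(a,z)$ and the homogeneity of $\IP$, we have $z\in Z$ if and only if $L[a,z]$ satisfies ``$\IP$ forces that $\varphi(z,a,\bar\alpha)$ holds in $L(\IR)$''. By the forcing theorem for $S^{<\omega}$ over $L[a]$, some initial segment $q$ of $y$ forces this statement about the generic sequence.

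\eqref{it:perfect} The set $S^{<\omega}$ is an alphabet. Using \eqref{it:exist} and an enumeration of $2^{<\omega}$ in $L$ by increasing length, we get a mapping $g:2^{<\omega}\to S^{<\omega}$ which is generic over $a$. For $s\in2^n$, let $t_s$ be the concatenation of $p,g(s\res0),\dots,g(s\res n)$. Let $y_u=\bigcup_nt_{\chi_u\res n}$.

Let $D\in L[a]$ be a dense open subset of $(S^{<\omega})^k$ and let $m\in\omega$. Any finite approximation to $g$ can be extended as follows. Take a level $n\ge m$ above its domain, and fill in the levels below $n$ arbitrarily. Then go through the finitely many injective $k$-tuples $(s_1,\dots,s_k)$ in $2^n$, each time lengthening $g(s_1),\dots,g(s_k)$ so that $(t_{s_1},\dots,t_{s_k})\in D$. As $D$ is open, later steps do not spoil earlier ones. By genericity, $g$ itself has a level $n\ge m$ at which all these tuples belong to $D$. If $u_1,\dots,u_k$ are pairwise distinct, take $m$ so large that the $\chi_{u_i}\res m$ are pairwise distinct. We see that $D$ contains a tuple of initial segments of $y_{u_1},\dots,y_{u_k}$. Hence these sequences are infinite, and their tuple is generic over $a$.

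\eqref{it:nouf} This is Feferman's argument \cite{Fef}. Let $\mathcal U$ be an ultrafilter on $\omega$, say $b$-definable, and let $y\in2^\omega$ be generic over $b$. Take $i\in\{0,1\}$ with $y^{-1}(i)\in\mathcal U$. Let $y'$ be obtained by changing every value of $y$ from some place on; it is generic over $b$. If this place is far enough, then $y'^{-1}(i)\in\mathcal U$ by \eqref{it:force}. So $\mathcal U$ contains the finite set $y^{-1}(i)\cap y'^{-1}(i)$.
\end{proof}

\section{In $W$, every flow has a minimal subflow}\label{sec:MF}
In this section we work in $W$.

\subsection{Generic members of an admissible family}
\begin{lemma}\label{lem:dense}
Let $X$ be a nonempty compact space and let $\cL$ be an admissible family on $X$, both $a$-definable. Assume that $X$ is the only nonempty $a$-definable element of $\cL$. Let $S$ be an alphabet and let $F:S^\omega\to\cL\setminus\{\varnothing\}$ be $a$-definable. Let $b$ be a parameter, and let $O$ be a nonempty $(a,b)$-definable open subset of $X$. Then $F(y)$ meets $O$ for every $y\in S^\omega$ generic over $(a,b)$.
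\end{lemma}
\begin{proof}
Assume that $F(y)\cap O=\varnothing$ for such a $y$. By Lemma~\ref{lem:gen}-\eqref{it:force}, there is $q\in S^{<\omega}$ such that $F(z)\cap O=\varnothing$ for every extension $z$ of $q$ generic over $(a,b)$. For each real $c$, let
\[N_c=\overline{\bigcup\{F(z): z\in S^\omega\text{ extends }q\text{ and is generic over }c\}}.\]
Each $N_c$ belongs to $\cL$ and is nonempty, by Lemma~\ref{lem:gen}-\eqref{it:exist}. If $c\in L[d]$, then $N_d\subseteq N_c$, so these sets have the finite intersection property. By compactness, $N=\bigcap_cN_c$ is a nonempty element of $\cL$.

The definition of $N$ involves only $X$, $F$ and the constructible sets $S$ and $q$. Thus $N$ is $a$-definable, and so $N=X$. Now take a real $c$ with $(a,b)\in L[c]$. Every sequence generic over $c$ is generic over $(a,b)$, and $O$ is open, so $N_c\cap O=\varnothing$. This contradicts $N=X$.
\end{proof}

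\subsection{Admissible families have definable atoms}
\begin{theorem}\label{theo:main}
In $W$, let $X$ be a nonempty compact Hausdorff space and let $\cL$ be an admissible family on $X$. If $X$ and $\cL$ are $a$-definable, then $\cL$ has an $a$-definable atom.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:greedy} to an $a$-definable enumeration of the $a$-definable elements of $\cL$. We get a nonempty $a$-definable $M\in\cL$ which includes no other nonempty $a$-definable element of $\cL$. Replacing $X$ by $M$ and $\cL$ by $\{Y\in\cL:Y\subseteq M\}$, we may assume that $X$ is the only nonempty $a$-definable element of $\cL$. We show that $X$ is then an atom.

Assume not. Then $\langle x\rangle\neq X$ for some $x\in X$. By Lemma~\ref{lem:gen}-\eqref{it:capture}, we can write $x=h(y)$, where $y\in S^\omega$ is generic over $a$ and $h$ is an $a$-definable partial function from $S^\omega$ to $X$. For $z\in S^\omega$, let $F(z)=\langle h(z)\rangle$ if $h(z)$ is defined, and $F(z)=X$ otherwise. Lemma~\ref{lem:dense} applies to $F$.

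\smallskip
{\em Step 1: we find a point outside $F(y)$, defined from a parameter over which $y$ remains generic.} By Lemma~\ref{lem:gen}-\eqref{it:force} and \eqref{it:exist}, the domain of $h$ contains a sequence $y'$ which is generic over $(a,y)$. Let $x'=h(y')$. The set $X\setminus F(y)$ is nonempty, open and $(a,y)$-definable, so Lemma~\ref{lem:dense} shows that $\langle x'\rangle=F(y')$ is not included in $F(y)$. Since $F(y)\in\cL$, it follows that
\[x'\notin F(y).\]
The point $x'$ is $(a,y')$-definable, and $y$ is generic over $(a,y')$ by Lemma~\ref{lem:gen}-\eqref{it:prod}.

\smallskip
{\em Step 2: we separate $x'$ from continuum many copies of $F(y)$.} As $X$ is compact and Hausdorff, there are open sets $U^0\supseteq F(y)$ and $U^1\ni x'$ with disjoint closures. By Lemma~\ref{lem:gen}-\eqref{it:capture}, the pair $(U^0,U^1)$ is $(a,y',y,z)$-definable for some alphabet $T$ and some $z\in T^\omega$ generic over $(a,y',y)$. Thus $U^i=V^i(y,z)$ for $i=0,1$, where $V^0$ and $V^1$ are $(a,y')$-definable partial functions on $(S\times T)^\omega$.

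Let $Z$ be the set of all $w=(\tilde y,\tilde z)\in(S\times T)^\omega$ such that $V^0(w)$ and $V^1(w)$ are defined, are open subsets of $X$ with disjoint closures, and satisfy
\[F(\tilde y)\subseteq V^0(w)\quad\text{and}\quad x'\in V^1(w).\]
The set $Z$ is $(a,y')$-definable. It contains $(y,z)$, which is generic over $(a,y')$ by Lemma~\ref{lem:gen}-\eqref{it:prod}. By Lemma~\ref{lem:gen}-\eqref{it:force} and \eqref{it:perfect}, there is a family of elements $w_u=(y_u,z_u)$ of $Z$, indexed by all $u\subseteq\omega$, such that $(w_{u_1},\dots,w_{u_k})$ is generic over $(a,y')$ whenever the $u_i$ are pairwise distinct.

\smallskip
{\em Step 3: the family $(V^0(w_u),V^1(w_u))_{u\subseteq\omega}$ is independent.} Let $u_1,\dots,u_k$ be pairwise distinct and let $\varepsilon_1,\dots,\varepsilon_k\in\{0,1\}$. After renumbering, there is $j\in\{0,\dots,k\}$ such that $\varepsilon_i=1$ for $i\le j$ and $\varepsilon_i=0$ for $i>j$. Let
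\[O_0=X,\qquad O_i=O_{i-1}\cap V^{\varepsilon_i}(w_{u_i})\quad(1\le i\le k).\]
The set $O_j$ is nonempty since it contains $x'$. Let $j<i\le k$ and assume that $O_{i-1}\neq\varnothing$. Let $b=(y',w_{u_1},\dots,w_{u_{i-1}})$. The open set $O_{i-1}$ is $(a,b)$-definable, and $y_{u_i}$ is generic over $(a,b)$ by Lemma~\ref{lem:gen}-\eqref{it:prod}. So $F(y_{u_i})$ meets $O_{i-1}$, by Lemma~\ref{lem:dense}. Since $F(y_{u_i})\subseteq V^0(w_{u_i})$, we get $O_i\neq\varnothing$. By induction, $O_k\neq\varnothing$.

\smallskip
The closures of the sets $V^0(w_u)$ and $V^1(w_u)$ therefore form an independent family of pairs of disjoint closed subsets of $X$, indexed by $\mathcal P(\omega)$. By Lemma~\ref{lem:indep} there is a free ultrafilter on $\omega$, which contradicts Lemma~\ref{lem:gen}-\eqref{it:nouf}.
\end{proof}

\begin{corollary}\label{coro:MF}
The model $W$ satisfies $\MF$. More precisely, every $a$-definable flow has an $a$-definable minimal subflow.
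\end{corollary}
\begin{proof}
Apply Theorem~\ref{theo:main} to Example~\ref{ex:flow}, and recall that every flow of $W$ is $a$-definable for some parameter $a$.
\end{proof}

\begin{corollary}\label{coro:point}
In $W$, every nonempty $a$-definable compact Hausdorff space has an $a$-definable point.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{theo:main} to Example~\ref{ex:points}.
\end{proof}

\section{In $W$, the Auslander-Ellis statement holds}\label{sec:AE}
We still work in $W$. The classical proof of $\AuE$ uses the closure of $\Sigma$ in $X^X$, but the latter space need not be compact in $W$ (see Lemma~\ref{lem:indep}). We shall restrict the mappings to the definable points of $X$.

\subsection{Well-ordered powers}
\begin{lemma}\label{lem:tych}
In $W$, if $X$ is a compact Hausdorff space and $D$ is a well-orderable set, then $X^D$ is compact.
\end{lemma}
\begin{proof}
We use the recursion familiar from Tychonoff's theorem for well-ordered products (see Loeb \cite{Loeb}). We may assume that $D$ is an ordinal. Let $\mathcal F$ be a proper filter on $X^D$, and let $b$ be a parameter such that $X$ and $\mathcal F$ are $b$-definable. We define from $b$ and ordinals a sequence $x=(x_\xi)_{\xi<D}$ such that, for each $\xi\le D$, $x\res\xi$ is a cluster point of the image of $\mathcal F$ in $X^\xi$.

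This property is preserved at limit stages, since basic open sets depend on finitely many coordinates. Given $x\res\xi$, let $C$ be the intersection of the closed sets
\[\overline{\{f(\xi):f\in Z,\ f\res\xi\in O\}},\]
where $Z\in\mathcal F$ and $O$ is a neighbourhood of $x\res\xi$ in $X^\xi$. These sets have the finite intersection property, so $C$ is a nonempty closed $b$-definable subset of $X$. By Corollary~\ref{coro:point}, we can take for $x_\xi$ its first $b$-definable point. Then $x\res(\xi+1)$ has the required property. In the end, $x$ is a cluster point of $\mathcal F$.
\end{proof}

\subsection{Proximal points}
\begin{theorem}\label{theo:AE}
In $W$, let $(X,\Sigma)$ be a flow, let $x\in X$ and let $M$ be a subflow included in the closure of $\Sigma x$. Then $x$ is proximal to some point of $M$. Consequently, $W$ satisfies $\AuE$.
\end{theorem}
\begin{proof}
Take a parameter $a$ such that $X$, $\Sigma$, $x$ and $M$ are $a$-definable. In this proof, ``definable'' means ``$a$-definable''. The set $D$ of definable points of $X$ is definable and well-orderable, and $x\in D$. Let $E$ be the closure of $\{\sigma\res D:\sigma\in\Sigma\}$ in $X^D$. It is a definable compact Hausdorff space, by Lemma~\ref{lem:tych}, and $\sigma\circ f\in E$ for all $\sigma\in\Sigma$ and $f\in E$. Let
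\[K=\{f\in E:f(x)\in M\}.\]
The image of $E$ under $f\mapsto f(x)$ is closed and includes $\Sigma x$, so it includes $M$. Thus $K$ is nonempty. It is also closed and definable, and $\sigma\circ f\in K$ for all $\sigma\in\Sigma$ and $f\in K$.

If $e\in K$ is definable, then $e$ maps $D$ into $D$. So $fe:=f\circ e$ is defined for every $f\in E$, and it depends continuously on $f$. It belongs to $K$ when $f=\sigma\res D$, and hence for every $f\in E$.

We now adapt the argument of Numakura \cite{Num} and Ellis \cite{El58} to this partial product. Say that a set $A\subseteq K$ is {\em stable} if it is nonempty, closed and definable, and if $Ae\subseteq A$ for every definable $e\in A$. The set $K$ is stable, and so is every nonempty definable intersection of stable sets. By Lemma~\ref{lem:greedy}, applied in $K$ to a definable enumeration of the stable sets, there is a minimal stable set $A$. By Corollary~\ref{coro:point}, it has a definable element $e$.

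The set $Ae\subseteq A$ is nonempty, closed and definable. We check that it is stable. Let $v\in Ae$ be definable. The set $\{f\in A:fe=v\}$ is nonempty, closed and definable, so it has a definable element $v'$, by Corollary~\ref{coro:point} again. For $g\in Ae$ we have $gv'\in A$, whence $gv=(gv')e\in Ae$. By minimality, $Ae=A$.

It follows that the closed definable set $B=\{f\in A:fe=e\}$ is nonempty. If $f,v\in B$ and $v$ is definable, then $fv\in A$ and $(fv)e=f(ve)=fe=e$. So $B$ is stable, $B=A$, and $ee=e$.

Let $y=e(x)$. Then $y\in M\cap D$ and $e(y)=y$. Since $e\in E$, the pair $(e(x),e(y))=(y,y)$ lies in the closure of $\{(\sigma x,\sigma y):\sigma\in\Sigma\}$. Thus $x$ and $y$ are proximal. Finally, the closure of $\Sigma x$ is a subflow, so $M$ can be taken minimal by Corollary~\ref{coro:MF}. This gives $\AuE$.
\end{proof}

\begin{corollary}\label{coro:con}
\begin{enumerate}
\item If $\ZF$ is consistent, then $\ZF+\DC+\MF+\AuE$ does not prove that there is a free ultrafilter on $\omega$. In particular it proves neither $\BPI$ nor $\AC$.
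\item If $\ZFC$ is consistent with an inaccessible cardinal, then $\ZF+\DC+\MF+\AuE$ is consistent with ``every set of reals is Lebesgue measurable and has the Baire property''.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Corollary~\ref{coro:MF}, Theorem~\ref{theo:AE} and Lemma~\ref{lem:gen}-\eqref{it:nouf}, in the Cohen case and in the Solovay case respectively.
\end{proof}

\section{In $\ZF$, $\MF+\BPI$ implies $\AC$}\label{sec:BPI}
\subsection{A flow of tournaments}
Our proof of $\MF$ rests on a failure of $\BPI$. Some such failure is necessary in every model of $\MF+\neg\AC$.

\begin{proposition}\label{prop:BPI}
In $\ZF$, $\AC$ is equivalent to $\MF+\BPI$.
\end{proposition}
\begin{proof}
Assume $\MF+\BPI$, and let $(A_i)_{i\in I}$ be a family of nonempty sets. Replacing $A_i$ by $\{i\}\times A_i\times\omega$, we may assume that the $A_i$ are infinite and pairwise disjoint. Let $R$ be the set of pairs $(u,v)$ of distinct elements of the same $A_i$, and let
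\[X=\{x\in2^R:x(u,v)+x(v,u)=1\text{ for all }(u,v)\in R\}.\]
By $\BPI$, the cube $2^R$ is compact. Any finitely many of the closed conditions defining $X$ can be met, so $X$ is nonempty and compact. Say that $u$ {\em beats} $v$ if $x(u,v)=1$; each $x\in X$ thus induces a tournament on each $A_i$. A {\em winner} of a tournament is a vertex which beats all the others. For $u\in A_i$, let $X_u$ be the closed set of all $x\in X$ for which $u$ is the winner on $A_i$. For fixed $i$, these sets are pairwise disjoint.

Let $H$ be a finite subset of some $A_i$, and let $s,t$ be tournaments on $H$ which have the same winner, or which both have none. Let $g_{s,t}:X\to X$ replace the restriction $s$ by $t$ and the restriction $t$ by $s$, changing nothing else. This is a continuous involution, and it preserves every $X_u$. Let $\Sigma$ be the group generated by all the $g_{s,t}$, and let $M$ be a minimal subflow of $(X,\Sigma)$.

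Fix $i\in I$. We claim that $M$ meets $X_u$ for some $u\in A_i$. Take $x\in M$; we may assume that $x$ has no winner on $A_i$. Fix $u\in A_i$, and let $P$ be a nonempty finite subset of $A_i\setminus\{u\}$. Take a finite set $H\subseteq A_i$, strictly including $P\cup\{u\}$, such that each element of $P\cup\{u\}$ is beaten in $x$ by some element of $H$. Let $s$ be the restriction of $x$ to $H$. We define a tournament $t$ on $H$ as follows.
\begin{itemize}
\item If $s$ has a winner $v$, then $v\notin P\cup\{u\}$. Let $t$ be a linear ranking of $H$ with $v$ first and $u$ second.
\item If $s$ has no winner, take $v\in H\setminus(P\cup\{u\})$. Let $t$ be such that $v$ beats $u$, $u$ beats every vertex other than $v$, and the elements of $P$ beat $v$. Then $t$ has no winner.
\end{itemize}
In both cases, $g_{s,t}(x)$ is a point of $M$ in which $u$ beats every element of $P$. Since $P$ is arbitrary and $M$ is compact, $M$ meets $X_u$.

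If $M$ meets $X_u$, then $M\cap X_u$ is a subflow, so $M\subseteq X_u$. Hence, for each $i\in I$, exactly one $u\in A_i$ satisfies $M\subseteq X_u$. This defines a choice function. The converse implication is classical.
\end{proof}

\begin{corollary}
If $\ZF$ is consistent, then $\MF$ is not provable in $\ZF$, it is strictly weaker than $\AC$, and it is incomparable with $\BPI$. The same holds for $\AuE$.
\end{corollary}
\begin{proof}
Halpern and L\'evy \cite{HL} showed that $\BPI$ does not imply $\AC$. Now use Proposition~\ref{prop:BPI}, Corollary~\ref{coro:con} and the implication $\AuE\Rightarrow\MF$.
\end{proof}

\subsection{Some questions}
\begin{enumerate}
\item In $\ZF+\DC$, does the absence of free ultrafilters on $\omega$ imply $\MF$ for monoids generated by one mapping?
\item In $W$, does every flow with an invariant Radon probability measure have an ergodic one?
\end{enumerate}

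\end{document}
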